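\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\nat}{\natural}
\newcommand{\eps}{\varepsilon}

\title{Integration over nonsmooth chains by means of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrison's Stokes theorem for nonsmooth chains rests on a bound for the integral of a $C^{\lambda-n}$ form over an $n$-chain by the $\lambda$-natural norm of the chain. We give a short proof of this bound, with constant $1$. The H\"older case comes from cutting a simplex into parallel chords, and no form is smoothed. The statement printed in 1993 is true when $\lambda$ is an integer or $\lambda<1$, and we show that it is false otherwise. In those remaining cases we prove it after changing the weight given to a simplex, and we show that no smaller homogeneous weight will do.
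\end{abstract}

\maketitle

\section{Introduction}

The formula
$$\int_{\partial A}\omega=\int_A d\omega$$
is elementary when $A$ is a simplicial chain and $\omega$ is of class $C^1$. It passes to limits of chains in any norm that makes the integral and the boundary operator continuous. Whitney \cite{W} carried this out for the flat norm. To reach rougher domains, Harrison \cite{H93} introduced norms $|A|^\nat_\lambda$, $n\le\lambda\le m$, on simplicial $n$-chains in $\R^m$. Her main result, Theorem 1 of \cite{H93}, is the inequality
\begin{equation}\tag{$*$}
\left|\int_A\omega\right|\le c\,|A|^\nat_\lambda\,\|\omega\|_{\lambda-n},
\end{equation}
and her Stokes theorem is a consequence of it.

We give a complete proof that uses only Stokes' formula on a simplex and H\"older's inequality. One correction to the statement cannot be avoided. Suppose $\lambda=k+\alpha$, with $k$ an integer and $0<\alpha<1$. The norms of \cite{H93} are defined recursively, starting from $(k+1)$-chains, where a projected simplex is weighted by its volume to the power $\lambda/(k+1)$. For $k\ge1$ this is too small on thin simplices. We start instead from the weight
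$$w(\sigma)=M_{k+1}(\sigma)^{\alpha}\bigl(\tfrac12M_k(\partial\sigma)\bigr)^{1-\alpha},$$
where $M_j$ is $j$-dimensional volume, and keep the recursion. On simplices of bounded shape, $w$ is comparable to $M_{k+1}^{\lambda/(k+1)}$. Call the resulting norm $|A|_\lambda$. For integer $\lambda$ nothing is changed, and $|A|_\lambda=|A|^\nat_\lambda$. Full definitions are in \S2.

\begin{theorem}
Let $0\le n\le\lambda\le m$. For every simplicial $n$-chain $A$ and every $n$-form $\omega$ of class $C^{\lambda-n}$ on $\R^m$,
$$\left|\int_A\omega\right|\le|A|_\lambda\,\|\omega\|_{\lambda-n}.$$
Hence $|\cdot|_\lambda$ is a norm, and integration of $\omega$ extends to a bounded linear functional on the completion $X_{n,\lambda}$. If $\lambda$ is an integer or $\lambda<1$, the same holds for $|\cdot|^\nat_\lambda$; that is, $(*)$ holds as printed, with $c=1$.
\end{theorem}

\begin{theorem}[Stokes' theorem]
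Let $1\le n\le\lambda\le m$. The boundary operator extends to a bounded map $X_{n,\lambda}\to X_{n-1,\lambda}$, and $\int_{\partial A}\omega=\int_Ad\omega$ for all $A\in X_{n,\lambda}$ and all $(n-1)$-forms $\omega$ of class $C^{\lambda-n+1}$.
\end{theorem}

The last theorem shows that no true case of $(*)$ has been left out, and that the correction is the least possible. It plays no part in the proofs of the first two.

\begin{theorem}
Let $\lambda=k+\alpha<m$, with $k\ge1$ an integer and $0<\alpha<1$.

{\rm(a)} Let $0\le n\le k$ and $0<\beta<1$. Every compactly supported $n$-form of class $C^{k-n+\beta}$ defines a functional bounded for $|\cdot|^\nat_\lambda$ if and only if $\beta\ge\lambda/(k+1)$. Since $\alpha<\lambda/(k+1)$, the printed inequality $(*)$ is false for each such $n$.

{\rm(b)} Let $W\ge0$ be a function on $(k+1)$-simplices with $W(r\sigma)=r^\lambda W(\sigma)$ for $r>0$. If $(*)$ holds for $n=k$ with the norm built from $W$ in place of $w$, then $W\ge c'w$ for some $c'>0$. Thus the inequality for any such $W$, in every dimension $n\le k$, follows from Theorem 1.
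\end{theorem}

\subsection*{Historical comments}
The induction below, which applies Stokes' formula to one component of a form at a time, is Harrison's. It is outlined in \cite{H93} and illustrated there for curves and $\lambda=3$. For integer $\lambda$ our proof is that outline written out, and we claim no new idea. The outline does not say how to treat H\"older coefficients. According to \cite{H06}, the general Stokes theorem was proved in \cite{H98}. The account in \cite{H06} uses different norms, of integer order and built from differences of translated cells. It proves the integral inequality by two inductions, one for these differences and one for boundaries.

Harrison and Norton \cite{HN} integrated H\"older forms over fractal boundaries by weighting simplices with a power of the diameter. The weight $w$ is not new either. Simi\'c \cite{S} bounded the integral of a H\"older form over the boundary of a small disk by a constant times the same product of volume and boundary area. He mollifies the form and optimizes over the scale. Chandra and Singh \cite{CS} use a mass comparable to $w$, and pass from diameter bounds to bounds by this mass through a Whitney decomposition. Such products also underlie Bouafia's fractional currents \cite{B}.

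The simplification offered here is in the H\"older step. A single identity, (4) below, replaces mollification, the choice of scale and Whitney decomposition, and gives the optimal weight at once. One induction then covers all real $\lambda$. We know of no earlier record of the failure of $(*)$.

\section{Norms on chains}

Simplicial chains are finite, have real coefficients, and are identified under subdivision, as in \cite{W,H93}. Thus an $n$-chain is a finite sum of chains lying in distinct affine $n$-planes. We write $A\sim\sum a_i\sigma_i$ for a representation by nondegenerate oriented simplices. A point has $M_0=1$.

For an $n$-element set $I\subset\{1,\dots,m\}$, let $\pi_I$ be the projection onto the corresponding coordinate plane and $dx^I$ the corresponding $n$-form. For $s\ge0$ and $\omega=\sum f_I\,dx^I$, let $\|\omega\|_s$ be the largest of the following numbers:
\begin{itemize}
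\item the sup norms of the partial derivatives of the $f_I$ of order at most $\lfloor s\rfloor$;
\item when $\alpha=s-\lfloor s\rfloor>0$, the H\"older constants
$$[g]_\alpha=\sup_{x\ne x'}\frac{|g(x)-g(x')|}{|x-x'|^\alpha}$$
of the partial derivatives $g$ of order $\lfloor s\rfloor$.
\end{itemize}
Class $C^s$ means that these derivatives are continuous and $\|\omega\|_s<\infty$. We write $D_j$ for $\partial/\partial x_j$.

\subsection*{The natural norms}
For an $n$-chain $A$, an orthogonal projection $\pi$ and $\lambda\le n$, put
$$M_{\lambda,\pi}(A)=\inf\Bigl\{\sum|a_i|\,M_n(\pi\sigma_i)^{\lambda/n}:A\sim\sum a_i\sigma_i\Bigr\}.$$
The exponent is $1$ when $\lambda=n$, and $\pi$ is omitted when it is the identity. The definition in \cite{H93} is
\begin{align}
|A|^\nat_\lambda&=\sum_{|I|=n}M_{\lambda,\pi_I}(A)&&\text{if }\lambda\le n,\\
|A|^\nat_\lambda&=\sum_{|I|=n}\inf_C\bigl\{M_{n,\pi_I}(A-\partial C)+|C|^\nat_\lambda\bigr\}&&\text{if }n<\lambda\le m,
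\end{align}
where $C$ runs over simplicial $(n+1)$-chains.

For integer $\lambda$ we set $|\cdot|_\lambda=|\cdot|^\nat_\lambda$. For $\lambda=k+\alpha$ with $0<\alpha<1$, we define $|\cdot|_\lambda$ on $(k+1)$-chains by
\begin{equation}
|C|_\lambda=\inf\Bigl\{\sum|a_i|\,w(\sigma_i):C\sim\sum a_i\sigma_i\Bigr\},
\end{equation}
and in lower dimensions by the recursion (2). All of these are seminorms.

\begin{example}
One triangle shows why a change is needed. Let $T\subset\R^2$ have vertices $(0,0)$, $(1,0)$, $(0,\eps)$. Let $\omega=|y|^\alpha dx$, multiplied by a smooth cutoff equal to $1$ on the unit square. Only the hypotenuse contributes to the integral, and we may take $C=T$ in both terms of (2). So
$$\left|\int_{\partial T}\omega\right|=\frac{\eps^\alpha}{1+\alpha},\qquad|\partial T|^\nat_{1+\alpha}\le2\left(\frac\eps2\right)^{(1+\alpha)/2}.$$
As $\eps\to0$ this contradicts $(*)$.
\end{example}

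\subsection*{Integration along chords}
Let $\sigma$ be a $(k+1)$-simplex, and let $(y,t)\in\R^k\times\R$ be orthonormal coordinates on its affine plane. By convexity,
$$\sigma=\{(y,t):y\in S,\ a(y)\le t\le b(y)\},$$
where $S$ is the shadow of $\sigma$ in $\R^k$. The form $dy=dy_1\wedge\dots\wedge dy_k$ vanishes on the facets parallel to the $t$-axis. The other facets make up the graphs of $a$ and $b$, which cover $S$ with opposite orientations. Hence $M_k(S)\le\frac12M_k(\partial\sigma)$, and for every continuous $f$,
\begin{equation}
\int_{\partial\sigma}f\,dy=\pm\int_S\bigl(f(y,b(y))-f(y,a(y))\bigr)\,dy.
\end{equation}

\begin{lemma}
If $\sigma$ is a $(k+1)$-simplex in $\R^m$, $|I|=k$ and $0<\alpha<1$, then
$$\left|\int_{\partial\sigma}f\,dx^I\right|\le[f]_\alpha\,w(\sigma).$$
\end{lemma}

\begin{proof}
A constant $k$-form on a $(k+1)$-dimensional Euclidean space is a multiple of $dy$ in suitable orthonormal coordinates. So on the plane of $\sigma$ we may write $dx^I=\theta\,dy$. Here $|\theta|\le1$, since $\pi_I$ does not increase $k$-volume. By (4) and H\"older's inequality,
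$$\left|\int_{\partial\sigma}f\,dx^I\right|\le[f]_\alpha\int_S(b-a)^\alpha\,dy\le[f]_\alpha\Bigl(\int_S(b-a)\,dy\Bigr)^{\alpha}M_k(S)^{1-\alpha}.$$
The last integral is $M_{k+1}(\sigma)$, and $M_k(S)\le\frac12M_k(\partial\sigma)$.
\end{proof}

\subsection*{The integral inequality}

\begin{proof}[Proof of Theorem 1]
Fix $\lambda$ and use induction on $\lfloor\lambda-n\rfloor$. Let $\omega=\sum f_I\,dx^I$ with $\|\omega\|_{\lambda-n}\le1$. Since $|f_I|\le1$, every $n$-chain $B$ satisfies
\begin{equation}
\left|\int_Bf_I\,dx^I\right|\le M_{n,\pi_I}(B).
\end{equation}
If $n=\lambda$, take $B=A$ and sum over $I$. If $n<\lambda$, we claim that every $(n+1)$-chain $C$ satisfies
\begin{equation}
\left|\int_{\partial C}f_I\,dx^I\right|\le|C|_\lambda.
\end{equation}
When $\lambda-n<1$, this is the Lemma, summed over a representation of $C$. When $\lambda-n\ge1$, the integral equals $\int_C\eta$, where
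$$\eta=d(f_I\,dx^I)=\sum_{j\notin I}D_jf_I\,dx^j\wedge dx^I.$$
The nonzero coefficients of $\eta$ are among the $\pm D_jf_I$, so $\|\eta\|_{\lambda-n-1}\le1$, and (6) is the induction hypothesis. Writing $A=(A-\partial C)+\partial C$, we get from (5) and (6)
$$\left|\int_Af_I\,dx^I\right|\le M_{n,\pi_I}(A-\partial C)+|C|_\lambda.$$
Take the infimum over $C$ and sum over $I$. This proves the inequality.

A nonzero chain has nonzero integral against a suitable smooth form supported near an interior point of one of its simplices. So $|\cdot|_\lambda$ is a norm, and the integral extends to $X_{n,\lambda}$ by continuity.

It remains to treat $|\cdot|^\nat_\lambda$ for $0<\lambda<1$. For any $\lambda=k+\alpha$ and any $(k+1)$-chain $C$, we have
\begin{equation}
M_\lambda(C)\le|C|^\nat_\lambda.
\end{equation}
Indeed, let $C_P$ be the part of $C$ in the affine $(k+1)$-plane $P$. On $P$ the projection $\pi_I$ multiplies volume by a constant $\theta_I(P)\le1$, and $\sum_I\theta_I(P)^2=1$ by the Cauchy--Binet formula. Representations split plane by plane, so
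$$|C|^\nat_\lambda=\sum_P\sum_I\theta_I(P)^{\lambda/(k+1)}M_\lambda(C_P)\ge\sum_PM_\lambda(C_P)=M_\lambda(C).$$
For $k=0$ we have $w(\sigma)=M_1(\sigma)^\lambda$, so (7) says that $|C|_\lambda\le|C|^\nat_\lambda$. By (2) the same inequality holds for $0$-chains.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Taking $C=A$ in each term of the recursion for $\partial A$ gives $|\partial A|_\lambda\le\binom m{n-1}|A|_\lambda$. Also, $d\omega$ is of class $C^{\lambda-n}$. By Theorem 1, both sides of Stokes' formula are therefore continuous in $A\in X_{n,\lambda}$. They agree on simplicial chains, which are dense.
\end{proof}

\begin{remark}
One might instead repair (1), for noninteger $\lambda$, by weighting a simplex with $(\operatorname{diam}\pi_I\sigma)^\lambda$, in the spirit of \cite{HN}. Theorem 1 contains that version too. For each plane $P$ some $I$ has $\theta_I(P)\ge\binom m{k+1}^{-1/2}$. The singular values of $\pi_I|_P$ are at most $1$ and have product $\theta_I(P)$, so each is at least $\theta_I(P)$. Hence for $\sigma\subset P$,
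$$w(\sigma)\le c_1(\operatorname{diam}\sigma)^\lambda\le c_2(\operatorname{diam}\pi_I\sigma)^\lambda,$$
with constants depending only on $m$. Splitting plane by plane as in (7), we see that $|\cdot|_\lambda$ is at most a constant times the norm built from diameters.
\end{remark}

\section{Thin domains of integration}

This section proves Theorem 3. Throughout, $\lambda=k+\alpha$ with $k\ge1$, and $\gamma=\lambda/(k+1)$.

\subsection*{Forms that the printed norm controls}
We first prove the ``if'' part of (a). It suffices to take $\beta=\gamma$. Suppose $f$ vanishes outside a ball of radius $R\ge1$. Then the integrand on the right of (4) vanishes outside a set of measure at most $(2R)^k$. So the proof of the Lemma, with exponent $\gamma$, gives
$$\left|\int_{\partial\sigma}f\,dx^I\right|\le K[f]_\gamma\,M_{k+1}(\sigma)^\gamma,\qquad K=(2R)^{k(1-\gamma)}\ge1.$$
By (7), it follows that $|\int_{\partial C}f\,dx^I|\le K[f]_\gamma|C|^\nat_\lambda$ for every $(k+1)$-chain $C$. Use this in place of the Lemma in the proof of Theorem 1. Differentiation does not enlarge supports, so the same induction yields
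$$\left|\int_A\omega\right|\le K\,|A|^\nat_\lambda\,\|\omega\|_{k-n+\gamma}$$
for $n$-forms supported in the ball. In particular, $|\cdot|^\nat_\lambda$ is still a norm.

\subsection*{A staircase}
For the ``only if'' part, let $\beta<\gamma$. We construct one form, and chains on which its integral is large compared with the norm.

Write points of the coordinate plane $\R^{k+1}\subset\R^m$ as $(y,t)$, with $y=(x_1,\dots,x_k)$ and $t=x_{k+1}$. Put $s(y)=x_1+\dots+x_k$. Let $g(u)$ be the multiple of $u_+^{k-n+\beta}$ whose derivative of order $k-n$ is $u_+^\beta$. Set
$$\omega=g(t-s(y))\,dx^1\wedge\dots\wedge dx^n,$$
multiplied by a smooth cutoff equal to $1$ near $[0,k+1]^{k+1}$. This form has compact support and is of class $C^{k-n+\beta}$.

For $0<\eps<1$ consider the slab and the wedge
\begin{align*}
G&=\{y\in[0,1]^k,\ s(y)\le t\le s(y)+\eps\},\\
E&=\{y\in[0,1]^k,\ 0\le t\le s(y)\}.
\end{align*}
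Divide $[0,1]^k$ into $N^k$ equal cubes $Q$, let $q$ be the corner of $Q$ nearest the origin, and form the staircase
$$B=\sum_QQ\times[s(q),s(q)+\eps].$$
All of these are oriented like $\R^{k+1}$. The slab is a sum of $(k+1)!$ simplices of volume at most $\eps$, and only one coordinate projection gives them positive volume. Over each $Q$, the chain $B-G$ is the difference of two translates of $N^{-1}E$. Therefore
$$|B|^\nat_\lambda\le(k+1)!\,\eps^\gamma+2N^{k-\lambda}|E|^\nat_\lambda.$$
Choose $N$ so large that the last term is at most $\eps^\gamma$ and $k/N\le\eps/2$.

Let $Z$ be a sum of $j$-dimensional boxes with edges parallel to the first $j$ axes, where $1\le j\le k+1$. Let $\partial_jZ$ consist of the faces in $\partial Z$ that are orthogonal to the $j$th axis. Then
$$|\partial_jZ|^\nat_\lambda\le|Z|^\nat_\lambda.$$
To see this, take $C=Z$ in the term $I=\{1,\dots,j-1\}$ of (2), and $C=0$ in all other terms. In each term the faces that remain have projections of zero volume. Consequently the $n$-chain $A=\partial_{n+1}\cdots\partial_{k+1}B$ satisfies
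$$|A|^\nat_\lambda\le\bigl((k+1)!+1\bigr)\eps^\gamma.$$

On the other hand, the fundamental theorem of calculus in the variables $x_{n+1},\dots,x_k$ gives
$$\left|\int_A\omega\right|=\left|\int_{\partial_{k+1}B}(t-s(y))_+^\beta\,dy\right|=\sum_Q\int_Q\bigl(\eps+s(q)-s(y)\bigr)^\beta dy\ge\left(\frac\eps2\right)^\beta,$$
because $0\le s(y)-s(q)\le\eps/2$ on $Q$. Letting $\eps\to0$ shows that integration of $\omega$ is unbounded. This proves (a).

\subsection*{The smallest weight}
We prove (b). Both $w$ and $W$ are homogeneous of degree $\lambda$, so it suffices to consider a simplex $\sigma$ of diameter at most $1$. Let $F$ be a facet of largest volume and $h\le1$ the height of $\sigma$ over $F$. Since $M_{k+1}(\sigma)\le M_k(F)h$ and there are $k+2$ facets,
$$w(\sigma)\le(k+2)\,M_k(F)\,h^\alpha.$$

Choose orthonormal coordinates $(y,t)$ on the plane of $\sigma$ with $t=0$ on $F$ and $t\ge0$ on $\sigma$, and extend them to $\R^m$ by orthogonal projection. The form $\omega=\min(|t|,1)^\alpha\,dy$ has $\|\omega\|_\alpha\le1$. By (4) and Fubini's theorem,
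\begin{align*}
\left|\int_{\partial\sigma}\omega\right|&=\int_S\int_{a(y)}^{b(y)}\alpha t^{\alpha-1}\,dt\,dy\\
&=M_k(F)\int_0^h\alpha t^{\alpha-1}\Bigl(1-\frac th\Bigr)^kdt\ \ge\ 2^{-k-1}M_k(F)\,h^\alpha,
\end{align*}
where the last step keeps only $t\le h/2$.

Taking $C=\sigma$ in the recursion shows that the norm of $\partial\sigma$ built from $W$ is at most $\binom mkW(\sigma)$. So $(*)$ for this norm forces
$$w(\sigma)\le c\,(k+2)\,2^{k+1}\binom mkW(\sigma).$$
By (3) and (2), the norm built from $W$ then dominates a constant multiple of $|\cdot|_\lambda$ in every dimension $n\le k$. This completes the proof of Theorem 3. \qed

\end{document}
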